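# Clique complexes are universal for Betti number estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum algorithm of Lloyd, Garnerone and Zanardi estimates the fraction of zero, or small, eigenvalues of the Laplacian of a clique complex. Whether this task is classically hard has been the main open question about the algorithm. We embed every succinctly described sparse integer matrix in the top Laplacian of an unweighted clique complex. The embedding preserves the spectral gap up to a polynomial factor. It preserves the normalized nullity up to a known inverse-polynomial factor, and the top faces can be sampled classically. We draw three consequences.

1. Estimating gapped normalized Betti numbers is exactly as hard for clique complexes as for arbitrary complexes and sparse matrices.
2. For complexes given by oracles, this problem needs $2^{n^{\Omega(1)}}$ classical queries, while it takes polynomial quantum time.
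3. Estimating normalized quasi-Betti numbers of unweighted clique complexes is DQC1-hard, and at least as hard as the decisional Diffie–Hellman problem. This holds even for an exponentially small eigenvalue threshold.

## 1. Introduction

Consider a simplicial complex on $n$ vertices, with $d_k$ faces of dimension $k$ and Laplacian $\Delta_k=\partial_k^{\mathsf T}\partial_k+\partial_{k+1}\partial_{k+1}^{\mathsf T}$. Let $\beta_k(\tau)$ be the number of eigenvalues of $\Delta_k$ that are at most $\tau$, and put $\nu_k(\tau)=\beta_k(\tau)/d_k$. Then $\beta_k=\beta_k(0)$ is the Betti number and $\nu_k=\nu_k(0)$ is the *normalized Betti number*. For $\tau>0$, $\nu_k(\tau)$ is a normalized *quasi-Betti number*. The complex has *gap* $g$ if $\Delta_k$ has no eigenvalue in $(0,g]$.

Suppose we can test membership in the complex and sample a uniform $k$-face. The quantum algorithm of [LGZ] then outputs a number in $[\nu_k(\tau)-\varepsilon,\ \nu_k(g)+\varepsilon]$ in time $\mathrm{poly}(n,1/(g-\tau),1/\varepsilon)$; see [GCD]. Given a gap $g$, it estimates $\nu_k$. The main case of interest is the clique complex of a graph.

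### Previous results

Apers, Gribling, Sen and Szabó [AGSS] gave a classical algorithm in the same access model. With $\gamma=g/\lambda_{\max}(\Delta_k)$, it takes time $n^{O(\gamma^{-1/2}\log(1/\varepsilon))}$, and it is faster on clique complexes. Their main open question is whether clique complexes admit a classical $\mathrm{poly}(n,1/\gamma,1/\varepsilon)$ algorithm. Schmidhuber and Lloyd [SL] speculated that the problem is neither classically intractable nor hard for DQC1, the one-clean-qubit class [KL].

The known hardness results concern other objects or other quantities.

- Estimating the fraction of small eigenvalues is DQC1-hard for log-local Hamiltonians (Gyurik, Cade and Dunjko [GCD]) and for abstract chain complexes (Cade and Crichigno [CC]).
- Deciding whether $\beta_k\neq0$ is QMA$_1$-hard for clique complexes [CK]. This remains true with a gap, for weighted graphs [KK] and for unweighted graphs [H]. These results do not make $\beta_k/d_k$ large enough for the quantum algorithm to detect.
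- Lowe, Kim, Bondesan and Hayakawa [LKBH] prove DQC1-hardness for weighted clique complexes, but normalize by the dimension of a low-energy subspace instead of by $d_k$. Xin [X] proves BQP$_1$-hardness for the fraction of holes that persist. The problem normalized by $d_k$ is left open, and [LKBH] calls it a central unresolved question.

### New results

For a real matrix $X$, let $N_X(\tau)$ be the number of eigenvalues of $X^{\mathsf T}X$ that are at most $\tau$. Thus $N_X(0)=\operatorname{null}X$. We say $X$ has gap $g$ if $N_X(g)=N_X(0)$.

A *succinct matrix* is a square integer matrix indexed by a nonempty set $S\subseteq\{0,1\}^\ell$. It is given by a circuit deciding $S$ and a circuit that lists the positions and values of the nonzero entries in any given row or column. Values are written in unary. A *sampler* for a set is a randomized circuit that fails with probability at most $1/2$ and otherwise outputs a uniform element.

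**Theorem 1 (embedding).** Given a succinct matrix $A$, one can compute in deterministic polynomial time an unweighted $(k+1)$-partite graph and polynomially bounded integers $F,Q\ge1$. With $M=2k$, the clique complex of the graph has the following properties.

- (a) There is a polynomial-time computable bijection from $S\times[F]\times[M]^k$ to the $k$-faces.
- (b) For $0\le\tau\le1/Q$,
$$(M-1)^k\,N_A(\tau/Q)\ \le\ \beta_k(\tau)\ \le\ (M-1)^k\,N_A(Q\tau).$$
- (c) $\lambda_{\max}(\Delta_k)=\Theta(k^2)$.

In particular, a sampler for $S$ gives a sampler for the $k$-faces, a gap $g\le1$ for $A$ gives a gap $g/Q$ for the complex, and
$$\frac{\beta_k}{d_k}=\frac{(1-1/M)^k}{F}\cdot\frac{\operatorname{null}A}{|S|},\qquad\text{where }(1-1/M)^k\ge\tfrac12.\tag{1}$$

The next two theorems concern true Betti numbers under a true gap.

**Theorem 2 (clique complexes are the general case).** In each problem below, the input includes a sampler and the numbers $1/\varepsilon$ and $1/g$ in unary. A gap $g$ is promised, and the task is estimation to additive error $\varepsilon$. The three problems are polynomial-time equivalent:

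1. $\nu_k$ for the clique complex of a graph;
2. $\nu_k$ for any simplicial complex on $[n]$ given by a membership circuit;
3. $\operatorname{null}A/|S|$ for any succinct matrix $A$.

The following counting problem, considered in [LKBH], reduces to them. We are given a circuit on one clean and $m$ mixed qubits, over a fixed finite set of gates with rational entries. It accepts every state in some subspace $\mathcal S$ of the mixed register with certainty, and every state in $\mathcal S^\perp$ with probability at most $1/3$. Estimate $\dim\mathcal S/2^m$ to additive error $\varepsilon$.

**Theorem 3 (unconditional separation).** For infinitely many $n$ there are an integer $k$ and two families of simplicial complexes on $[n]$ with the following properties. All have the same $d_k$, gap $1/\mathrm{poly}(n)$, and $\lambda_{\max}(\Delta_k)=\Theta(k^2)$. In the first family $\beta_k=0$, and in the second $\nu_k\ge1/\mathrm{poly}(n)$. Every bounded-error classical algorithm that distinguishes the families uses $2^{n^{\Omega(1)}}$ membership queries and uniform $k$-face samples in total.

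This is the access model of [AGSS], and with quantum queries the algorithm of [LGZ] takes polynomial time. No such bound can hold for clique complexes, since $n^2$ queries reveal the graph. For them we give reductions from two standard problems.

The *decisional Diffie–Hellman problem* (DDH) is posed in a group of known prime order $q$, with unique, efficiently recognizable encodings and efficient multiplication. Given a generator $h$ and the elements $h^a,h^b,h^c$, decide whether $c\equiv ab\pmod q$.

**Theorem 4 (hardness).** Take an instance of a promise problem in DQC1, or of DDH, and a number $\delta\in(0,1/4]$. In deterministic time polynomial in the instance size and $\log(1/\delta)$, one can compute an unweighted graph, an integer $k$, a sampler for the $k$-faces of its clique complex, and inverse-polynomial numbers $\kappa,g$ such that
$$\begin{aligned}\text{on yes-instances:}&\quad(1-\delta)\kappa\le\nu_k(\delta g)\le\nu_k(g)\le\kappa,\\ \text{on no-instances:}&\quad\nu_k(g)\le\delta\kappa .\end{aligned}$$

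The algorithm of [LGZ] distinguishes these cases in polynomial time. A polynomial-time classical algorithm with the same guarantee on clique complexes would therefore simulate DQC1 and break DDH in every such group, including elliptic curve groups. Theorem 4 extends the result of [CC] from abstract chain complexes to unweighted clique complexes. To our knowledge it is also the first time the advantage of [LGZ] has been based on a standard cryptographic assumption.

Theorems 1, 2 and 4 also hold for Vietoris–Rips complexes of Euclidean point sets. Map each vertex to its edge-incidence vector, padded with private coordinates to have exactly $n$ ones. Squared distances are then $2n-2$ for edges and $2n$ for non-edges.

**What is not proved.** In Theorem 4 the counted eigenvalues can be made exponentially small, but they are not zero. We do not prove DQC1-hardness for exact zero eigenvalues under a gap promise. By Theorem 2, that question is equivalent to the same question for sparse matrices, so topology is no longer an obstacle to it. Also, our graphs come with a sampler but are not clique-dense. Section 6 shows that in clique-dense graphs, $\nu_k$ can be estimated classically in quasi-polynomial time.

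## 2. Elimination

We say that $X$ *simulates* $Y$ if, for an efficiently computable and polynomially bounded $Q\ge1$,
$$N_Y(\tau/Q)\le N_X(\tau)\le N_Y(Q\tau)\qquad(0\le\tau\le1/Q).$$
This relation is transitive. It is unaffected by scaling either matrix by a known polynomial or inverse-polynomial factor, or by appending zero rows.

**Lemma 5.** Let $X=\begin{pmatrix}E&U\\V&W\end{pmatrix}$, where $E$ is square and invertible. Suppose $\|X\|,\|E^{-1}\|\le\Lambda$ for a known polynomially bounded $\Lambda\ge1$. Then $X$ simulates $Y=W-VE^{-1}U$.

*Proof.* We have
$$X=\begin{pmatrix}I&0\\VE^{-1}&I\end{pmatrix}\begin{pmatrix}I&0\\0&Y\end{pmatrix}\begin{pmatrix}E&U\\0&I\end{pmatrix}.$$
The outer factors and their inverses have norm at most $3\Lambda^2$. By the min–max principle, the ordered eigenvalues of $X^{\mathsf T}X$ and of $I\oplus Y^{\mathsf T}Y$ agree within a factor $(3\Lambda^2)^4$. Take $Q=2(3\Lambda^2)^4$, so that the identity block contributes nothing for $\tau\le 1/Q$. ∎

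We call the rows and columns outside $E$ *kept*. To compute $Yv$, put $v$ on the kept columns, choose the other variables so that the other rows vanish, and evaluate the kept rows.

The next lemma is the usual clock construction.

**Lemma 6.** Let $B,W_1,\dots,W_L$ be matrices indexed by $S$ that become succinct after multiplication by a common polynomially bounded integer. Suppose $\|W_t\|\le1$ for all $t$. Then one can construct a succinct matrix indexed by $\{0,\dots,L-1\}\times S$ that simulates $B-W_L\cdots W_1$.

*Proof.* Define $(Xf)_0=Bf_0-W_Lf_{L-1}$, and $(Xf)_t=f_t-W_tf_{t-1}$ for $1\le t<L$. Keep the rows and columns with $t=0$. The block $E$ is the identity minus a contraction whose $L$-th power is zero, so $\|E^{-1}\|\le L$. The Schur complement is $B-W_L\cdots W_1$. Apply Lemma 5 and clear denominators. ∎

## 3. Proof of Theorem 1

In a $(k+1)$-partite graph, the $k$-faces are the solutions of a system of pairwise constraints on $k+1$ coordinates. A $k$-cycle is a function on these solutions whose sum vanishes along every axis-parallel line. Each face lies on $k+1$ lines, and so many equations usually leave a very small kernel.

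Replacing each vertex by $M$ non-adjacent copies makes the equations in one direction cost only a $1/M$ fraction of the dimension. This is why complete multipartite graphs have large normalized Betti numbers [B+]. Our new device is one extra part, the *selector*. Each selector vertex pins down the copy used in at most two coordinates, which restores the equations in those directions to full strength. We can thus choose which equations to impose, and we choose them to express $Av=0$.

### Step 1. Writing $A$ in terms of involutions

We use an edge colouring, as in sparse Hamiltonian simulation [AT]. Call distinct $x,y\in S$ neighbours if $A_{xy}\ne0$ or $A_{yx}\ne0$, and order the neighbours of each element lexicographically.

Suppose neighbours $x,y$ first differ in bit $p$, with $x_p=0$. Give the pair the colour $(p,a,b)$, where $y$ is the $a$-th neighbour of $x$ and $x$ is the $b$-th neighbour of $y$. Given a colour, bit $p$ of an element determines its role, and hence its only possible partner. So each of the polynomially many colours is a matching, and defines an efficiently computable involution of $S$.

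Adding the identity map for the diagonal, we obtain
$$(Av)(x)=\sum_\sigma a_\sigma(x)\,v(\sigma x).$$
The $a_\sigma(x)$ are efficiently computable integers of absolute value at most some polynomially bounded $w\ge1$. A colour that fixes $x$ has coefficient $0$ at $x$.

Now use $2a=(w+a)-(w-a)$. Assign to each $\sigma$ its own $2w$ even indices and $2w$ odd indices. At $x$, switch on the first $w+a_\sigma(x)$ of the even ones and the first $w-a_\sigma(x)$ of the odd ones. This gives a multiple $s$ of $4$, involutions $\pi_1,\dots,\pi_s$ of $S$, and flags $c_j(x)\in\{0,1\}$ with
$$2(Av)(x)=\sum_{j=1}^s(-1)^jc_j(x)\,v(\pi_jx),\qquad\sum_{j=1}^sc_j(x)=s/2.\tag{2}$$

Let $\Gamma$ be a NAND circuit that, on input $x$, outputs the bit $[x\in S]$, all the $c_j(x)$, and all the $\pi_jx$. We arrange that every input feeds some NAND gate.

### Step 2. Cells, configurations and rules

We define a set of *cells*. Each has a polynomial-size alphabet, and there are compatibility conditions on pairs of cells.

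A *register* has one cell for each node of $\Gamma$. An input cell holds a bit, which is its *value*. A gate cell holds the two bits that the gate reads, and its value is their NAND. Along each wire, the bit read must equal the value of the source cell. The cell for the output $[x\in S]$ has only symbols of value $1$. The consistent fillings of a register are therefore exactly the transcripts of $\Gamma$ on the inputs $x\in S$.

The cells are as follows.

- There is a *left register* and a *right register*.
- For each $j\in[s]$ there is a *bridge* of $\ell$ cells. Its $b$-th cell holds a pair of bits $(\alpha,\alpha')$. The bit $\alpha$ must equal input $b$ of the left register, and also bit $b$ of the output $\pi_j$ of the right register. The bit $\alpha'$ must satisfy the same conditions with left and right exchanged.
- There are two *dial* cells. Their alphabets are the two colour classes of a cycle of length $s$, and their symbols must be adjacent on the cycle. So the dial shows one of the edges $1,\dots,s$, numbered cyclically.

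Every cell outside the dial may also hold a blank, which is compatible with everything. Let $k$ be the number of cells. A string with one symbol per cell is *consistent* if all its pairs are compatible. A *box* is a product of subsets of the alphabets.

For each $j$ we use the following compute–uncompute schedule, in the style of Bennett [Be]. Start with the left register filled, and the right register and all bridges blank. Then, one cell at a time:

1. fill bridge $j$;
2. fill the right register in topological order;
3. blank the left register in reverse topological order;
4. blank bridge $j$.

Let $T$ be the number of steps. For $0\le t\le T$, let $\mathcal B(j,t)$ be the box in which the dial shows $j$ and the other non-blank cells are exactly those filled after $t$ steps. These boxes are pairwise disjoint.

For $x\in S$, define the *configuration* $z(x,j,t)\in\mathcal B(j,t)$ as follows. Its filled cells agree with the transcript of $x$ on the left, with the transcript of $\pi_jx$ on the right, and with the pairs $(x_b,(\pi_jx)_b)$ on bridge $j$. It is consistent because $\pi_j$ is an involution of $S$.

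These are the only consistent strings in $\mathcal B(j,t)$, and they are distinct for distinct $x$. Indeed, in phases 1 and 2 the left register is full and determines $x\in S$. It forces the filled bridge cells. In phase 2 the bridge forces the filled right inputs, and these force the filled right gates, since the filled set is closed under predecessors. Phases 3 and 4 are symmetric, with the right register full.

A *rule* is a box together with a set of *active* cells. We use four kinds.

| Rule | Box | Active cells |
|---|---|---|
| step $(j,t)$, $1\le t\le T$ | $\mathcal B(j,t-1)\cup\mathcal B(j,t)$; if $t=1$, the left output $c_j$ must also have value 1 | the cell changed at step $t$ |
| ground $j$ | $\mathcal B(j,1)$, with the left output $c_j$ of value 0 | none |
| link $j$, $1\le j<s$ | $\mathcal B(j,0)\cup\mathcal B(j+1,0)$ | the dial cell in which edges $j$ and $j+1$ differ |
| wheel | right register filled, left register and bridges blank, dial arbitrary | both dial cells |

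The unions are boxes because their two terms differ in only one cell. The consistent strings in the wheel's box are the $z(x,j,T)$. The rules have two properties.

**(R1)** *If two consistent strings in the box of a rule differ in exactly one cell, that cell is active.*

For each rule, one register is full throughout its box. Two strings with different transcripts in that register differ in an input cell and also in a gate that reads it. Two strings with the same transcript differ only in active cells.

**(R2)** *Each configuration lies in the boxes of at most three rules, and these rules have disjoint active sets.*

The configuration $z(x,j,0)$ lies in at most two links, which use different dial cells. It also lies in step $(j,1)$ if $c_j(x)=1$. For $0<t<T$, the configuration $z(x,j,t)$ lies in steps $(j,t)$ and $(j,t+1)$, except that ground $j$ replaces step $(j,1)$ when $c_j(x)=0$. Consecutive steps change different cells. Finally, $z(x,j,T)$ lies in step $(j,T)$ and in the wheel.

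A *slot* is a pair $(r,z)$, where $r$ is a rule and $z$ is a consistent string in its box. Let $\Phi$ be the set of slots. By (2), for each $x$ the number of slots whose string has the form $z(x,\cdot,\cdot)$ is
$$F=2(s-1)+\tfrac32s+2s(T-1)+s.$$
The terms count links, first steps and grounds, later steps, and the wheel. So $\Phi$ is in efficient bijection with $S\times[F]$.

### Step 3. The graph

Put $M=2k$. The parts of the graph are numbered $0,1,\dots,k$.

- Part $i\ge1$ has a vertex $(i,a,u)$ for each symbol $a$ of cell $i$ and each $u\in[M]$.
- Part $0$, the selector, has a vertex $(r,\omega)$ for each rule $r$ and each map $\omega$ from the active cells of $r$ to $[M]$.

There are no edges inside a part. For $i\neq i'$, join $(i,a,u)$ to $(i',a',u')$ if $a$ and $a'$ are compatible. Join $(r,\omega)$ to $(i,a,u)$ if the box of $r$ allows $a$ in cell $i$ and, when $i$ is active for $r$, also $u=\omega(i)$. Each rule has at most two active cells, so the graph has polynomial size.

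A $k$-face has one vertex in each part. It therefore consists of a slot $(r,z)$ and an arbitrary $u\in[M]^k$, with $\omega$ determined by $u$. This proves (a).

### Step 4. The Laplacian

There are no $(k+1)$-faces. Orient every face by the order of the parts. Deleting the vertex in part $i$ then always carries the sign $(-1)^i$. Hence
$$\Delta_k=\sum_{i=0}^kJ_i,$$
where $J_i$ has entry $1$ at two $k$-faces that agree outside part $i$, and entry $0$ otherwise.

Define a $0/1$ matrix $C$ with columns indexed by $\Phi$ and two kinds of rows.

- *Configuration rows.* For each configuration $z$, take the indicator of the slots $(\cdot,z)$. Call this submatrix $C_0$.
- *Active rows.* For each rule $r$ and each active cell $i$ of $r$, group the slots of $r$ into classes that agree outside cell $i$. Take the indicator of each class.

Each active row has exactly two ones. For a step or a link, they are the two slots with the same $x$. For the wheel, they are two slots with the same right transcript and cyclically consecutive dial positions. Every row and column of $C$ has at most three ones, so $\|C\|\le3$.

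Identify the space of $k$-chains with $\mathbb R^\Phi\otimes(\mathbb R^M)^{\otimes k}$. Let $P_i$ be the projection onto the slots whose rule does not have $i$ active. Let $O_i$ be the all-ones matrix acting on the $i$-th factor $\mathbb R^M$.

Two faces agree outside part $0$ exactly when they have the same $z$ and $u$. So $J_0=C_0^{\mathsf T}C_0\otimes I$.

Two faces that agree outside part $i\ge1$ have the same selector vertex $(r,\omega)$. If $i$ is active for $r$, both have $u_i=\omega(i)$, and their slots lie in one active row for $(r,i)$. If $i$ is not active, their slots are equal by (R1), and $u_i$ is unconstrained. Therefore
$$\Delta_k=C^{\mathsf T}C\otimes I+\sum_{i=1}^kP_i\otimes O_i .$$

The all-ones matrix has eigenvalue $M$ once and eigenvalue $0$ with multiplicity $M-1$. So $\Delta_k$ is orthogonally equivalent to
$$\bigoplus_{D\subseteq[k]}\Big(C^{\mathsf T}C+M\sum_{i\in D}P_i\Big)^{\oplus(M-1)^{k-|D|}}.\tag{3}$$
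This gives $M(k-2)\le\lambda_{\max}(\Delta_k)\le Mk+9$, which proves (c).

We claim that every block with $D\neq\emptyset$ has all eigenvalues at least $1/5$. Fix $i\in D$ and $f\in\mathbb R^\Phi$, and put $f'=f-P_if$. By (R2), distinct slots with $i$ active have distinct configurations, so $\|C_0f'\|=\|f'\|$. Also $\|C_0\|\le\sqrt3$. Thus
$$\|f'\|\le\|C_0f\|+\sqrt3\,\|P_if\|.$$
By Cauchy–Schwarz,
$$\|f\|^2=\|f'\|^2+\|P_if\|^2\le5\big(\|C_0f\|^2+\|P_if\|^2\big),$$
which proves the claim. It now follows from (3) that
$$\beta_k(\tau)=(M-1)^kN_C(\tau)\qquad(0\le\tau<1/5).\tag{4}$$

### Step 5. $C$ simulates $A$

Let $e(y,j)$ denote the wheel slot whose right register holds the transcript of $y$ and whose dial shows $j$. Call the active rows of the wheel *wheel rows*. We apply Lemma 5, keeping:

- the columns $e(y,s)$, for $y\in S$;
- the configuration rows of $z(x,1,0)$, for $x\in S$;
- the wheel rows containing $e(y,s)$ and $e(y,1)$, for $y\in S$.

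Wheel rows involve only wheel slots. So the remaining block is triangular,
$$E=\begin{pmatrix}E_1&0\\ *&E_2\end{pmatrix},$$
where $E_1$ consists of the remaining wheel rows and wheel columns. For each $y$, $E_1$ has a bidiagonal block of ones of order $s-1$. Hence $\|E_1^{-1}\|\le s\le F$.

To understand $E_2$, form an auxiliary graph. Its nodes are the non-wheel rows of $C$, together with one dummy node for each ground slot. Its edges are the non-wheel slots. A step or link slot joins the two rows that contain it. A ground slot joins its configuration row to its dummy node.

This graph is a forest. For each $x$ it has the following components, where consecutive configurations are joined through an active row.

- One comb, with spine $z(x,1,0),\dots,z(x,s,0)$ and a tooth $z(x,j,0),\dots,z(x,j,T)$ for each $j$ with $c_j(x)=1$. Root it at $z(x,1,0)$.
- For each $j$ with $c_j(x)=0$, a path from a dummy node through $z(x,j,1),\dots,z(x,j,T)$. Root it at the dummy node.

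The matrix $E_2$ is the node–edge incidence matrix of this forest with the root rows removed. It is square and invertible. Indeed, to solve $E_2f=b$, set $f$ on the edge above each node to the alternating sum of $b$ over that node and its descendants. The inverse thus has entries $0,\pm1$. Each component has at most $F$ edges, so $\|E_2^{-1}\|\le F$. Hence $\|E^{-1}\|\le F+3F^2$, and Lemma 5 applies.

It remains to compute the Schur complement. Put $v(y)$ on $e(y,s)$, and make all rows that are not kept vanish. Since $s$ is even, $e(y,j)$ receives the value $(-1)^jv(y)$. So the kept wheel rows vanish too.

The wheel slot at $z(x,j,T)$ is $e(\pi_jx,j)$, and its value is $a_j=(-1)^jv(\pi_jx)$. Suppose $c_j(x)=1$. Going down the tooth, step $(j,t)$ has the value $-a_j$ at $z(x,j,t)$ and the value $a_j$ at $z(x,j,t-1)$. So the step slot at $z(x,j,0)$ has the value $a_j$.

Now add the $s$ configuration rows of the spine and subtract its $s-1$ link rows. The link slots cancel, leaving $\sum_jc_j(x)a_j$. All these rows vanish except the kept one. By (2), the kept row therefore has the value $2(Av)(x)$.

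So the Schur complement is $2A$ with zero rows appended, and $C$ simulates $A$. Taking $Q>5$ and using (4) proves (b). ∎

## 4. Exact Betti numbers

### Proof of Theorem 2

Problem 1 is a special case of Problem 2. Problem 2 reduces to Problem 3 by taking $A=\Delta_k$, which is succinct and has gap $g^2$. Problem 3 reduces to Problem 1 by Theorem 1. We ask for precision $\varepsilon/(2F)$ and rescale the answer using (1).

For the counting problem, let $U$ be the circuit. Let $\Pi_0$ project the clean qubit onto $|0\rangle$, and let $\Pi_1$ project onto acceptance. The matrix $W=\Pi_0U^{\mathsf T}\Pi_1U\Pi_0$ is a product of sparse rational contractions with bounded denominators. By the promise, $I-W$ has kernel $|0\rangle\otimes\mathcal S$, and its other eigenvalues are at least $2/3$. Lemma 6 gives a succinct matrix of order $L\,2^{m+1}$, with $L$ polynomial, that has nullity $\dim\mathcal S$ and an inverse-polynomial gap. ∎

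### Proof of Theorem 3

**Theorem 1 with oracles.** Suppose the circuits describing $A$ contain oracle gates. We may assume that each outputs one bit. Give such a gate a cell that holds just this bit, which is its value. Impose one further condition for each such cell: if it and all the cells it reads are non-blank, its value must be the oracle's answer.

Define the complex to consist of the cliques that contain no set of vertices violating such a condition. This family is closed under subsets, though it need not be a clique complex. A filled gate cell is still forced by its predecessors, and every input still feeds a NAND gate. So Steps 2–5 apply unchanged, with "consistent" now including the new conditions. A membership query, or a $k$-face sample when $S$ is a known product set, can be simulated with polynomially many oracle queries.

**The matrix.** The following problem is similar in spirit to Shepherd's oracle separation for one clean qubit [She]. Let $\xi\in\{0,1\}$. Let $Z_0$ be a uniformly random symmetric $m\times m$ matrix over $\mathbb F_2$ with zero diagonal, and put $Z=Z_0+\xi e_1e_1^{\mathsf T}$.

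Let $a_i$ and $b_i$ be the permutation matrices of translation by $e_i$ and by $Ze_i$ on $\mathbb F_2^m$. Relabel $\mathbb F_2^m$ by a uniformly random bijection with $\{0,1\}^m$. Given a label and one of the $2m$ translations, the oracle returns the label of the image.

Put $W_i=\tfrac12(I+a_i+b_i-a_ib_i)$. On the character $v\mapsto(-1)^{p\cdot v}$, this matrix has eigenvalue $(-1)^{p_i\,(p\cdot Ze_i)}$. So $W_i$ is orthogonal, and $W=W_m\cdots W_1$ has eigenvalue
$$(-1)^{p^{\mathsf T}Zp}=(-1)^{\xi p_1}.$$
Thus $I+W=2I$ if $\xi=0$. If $\xi=1$, half of its eigenvalues are $0$ and half are $2$.

Apply Lemma 6 with $B=-I$, and then the oracle version of Theorem 1. We obtain complexes with the stated spectral properties, where $n=\mathrm{poly}(m)$, $k$ and $d_k$ depend only on $m$. It remains to show that finding $\xi$ takes $\Omega(2^{m/2})$ oracle queries.

**The lower bound.** We use the generic-group argument [Sho]. Fix a deterministic algorithm making $t$ queries, and run it against the following ideal oracle.

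Labels are attached to formal points $(\rho,\alpha,\beta)$, where $\rho$ is the name of a root and $\alpha,\beta\in\mathbb F_2^m$. A queried label that has not been seen before is attached to $(\rho,0,0)$ for a new root $\rho$. The translations $a_i$ and $b_i$ flip $\alpha_i$ and $\beta_i$ respectively. A newly reached formal point receives a uniformly random unused label. This interaction does not depend on $Z$, and it labels at most $2t$ formal points.

Choose independent uniform $v_\rho\in\mathbb F_2^m$, and send $(\rho,\alpha,\beta)$ to $v_\rho+\alpha+Z\beta$. If the real bijection is sampled lazily, the real and ideal interactions can be coupled so that they agree until two labelled formal points have the same image.

Two points with different roots collide with probability $2^{-m}$. Two points with the same root and difference $(\alpha,\beta)\ne0$ collide only if $Z\beta=\alpha$. This is impossible when $\beta=0$. When $\beta\neq0$, the vector $Z_0\beta$ is uniform on $\beta^\perp$; to see this, change basis so that $\beta=e_1$. The collision probability is then at most $2^{1-m}$.

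So for either value of $\xi$, the real interaction is within total variation distance $4t^22^{-m}$ of the same ideal one. Bounded error requires $t=\Omega(2^{m/2})$, and by averaging the same holds for randomized algorithms. ∎

## 5. Proof of Theorem 4

A *trace instance* consists of an efficiently recognizable set $S$ with a sampler, an inverse-polynomial number $\eta>0$, and complex matrices $W_1,\dots,W_L$ on $S$ of norm at most $1$. For each row and column, we can efficiently list polynomially many positions that contain its support. We can also approximate the entries efficiently to any inverse-polynomial precision. Put
$$W=W_L\cdots W_1,\qquad \mu=\operatorname{Re}\operatorname{tr}W/|S|.$$
A yes-instance has $\mu\ge\eta$, and a no-instance has $\mu\le-\eta$.

Any threshold $\theta\in[-1,1]$ can be moved to $0$ by replacing $W$ with $W\oplus(-\theta I)$, which replaces $\mu$ by $(\mu-\theta)/2$. We first prove the theorem for trace instances, and then reduce both problems to them.

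### 5.1 From traces to exponentially small singular values

**Rational entries.** Replace each complex entry by its real $2\times2$ block. This preserves norms, products and $\mu$. Let $d$ bound the number of listed positions in a row or column, and put $\zeta=\eta/(4L)$.

Round the listed entries of $(1-\zeta)W_t$ to rationals with a common polynomial denominator, with error at most $\zeta/d$ each. The result is a contraction within $2\zeta$ of $W_t$ in norm. So $\mu$ changes by at most $\eta/2$. After halving $\eta$, we may assume that the $W_t$ satisfy the hypotheses of Lemma 6.

**Concentration.** Let $K=\lceil8\eta^{-2}\ln(1/\delta)\rceil$. On $(\mathbb R^S)^{\otimes K}$, let $W^{(i)}$ be $W$ acting on factor $i$, and define
$$H=\frac1{2K}\sum_{i=1}^K\big(W^{(i)}+W^{(i)\mathsf T}\big).$$
A uniformly random eigenvalue of $H$ is the average of $K$ independent variables in $[-1,1]$ with mean $\mu$. We apply Hoeffding's inequality. On a yes-instance, at least a $1-\delta$ fraction of the eigenvalues are at least $\eta/2$. On a no-instance, at most a $\delta$ fraction are positive.

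Add a tensor factor $\mathbb R^{2K}$, and let $\Pi$ be the projection onto its all-ones vector. Let $\mathcal W$ be block diagonal with respect to this factor, with the $2K$ blocks $W^{(i)}$ and $W^{(i)\mathsf T}$. Then $\mathcal W$ is a product of $L$ sparse rational contractions, and $\Pi\mathcal W\Pi=H\otimes\Pi$.

**Amplification.** Add a factor $\mathbb R^R$, with the shift $Ne_i=e_{i+1}$ for $i<R$ and $Ne_R=0$. Put
$$Y=(I-N)-N\,\Pi\,\mathcal W\,\Pi .$$
Diagonalizing $H\otimes\Pi$ splits $Y$ into $R\times R$ blocks $I-aN$. There is one block with $a=1+\lambda$ for each eigenvalue $\lambda$ of $H$, and all other blocks have $a=1$. These blocks behave like the Su–Schrieffer–Heeger chain [SSH].

- If $0\le a\le1$, the inverse $\sum_{i<R}a^iN^i$ has norm at most $R$. All singular values are at least $1/R$.
- If $a>1$, the inverse has an entry $a^{R-1}$, so some singular value is at most $a^{1-R}$. On the hyperplane $v_R=0$, back-substitution gives $\|v\|\le R\,\|(I-aN)v\|$. So at most one singular value is below $1/R$.

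Put $\tau_0=(1+\eta/2)^{2-2R}$ and $\tau_1=1/(2R^2)$. We conclude that
$$\begin{aligned}\text{yes:}&\quad N_Y(\tau_0)\ge(1-\delta)|S|^K\quad\text{and}\quad N_Y(\tau_1)\le|S|^K,\\ \text{no:}&\quad N_Y(\tau_1)\le\delta|S|^K.\end{aligned}\tag{5}$$

**The graph.** Lemma 6 gives a succinct matrix of order $2KR(L+3)|S|^K$ that simulates $Y$, and its index set has a sampler. Apply Theorem 1 to it. For a polynomially bounded $Q$ and all $0\le\tau\le1/Q$, we get
$$\kappa\,\frac{N_Y(\tau/Q)}{|S|^K}\le\nu_k(\tau)\le\kappa\,\frac{N_Y(Q\tau)}{|S|^K},\qquad\kappa=\frac{(1-1/M)^k}{2KR(L+3)F}.$$

Set $g=\tau_1/Q$. The number $Q$ grows polynomially in $R$, while $\tau_0$ decays exponentially in $\eta R$. So some $R$ polynomial in the instance size and $\log(1/\delta)$ satisfies $\tau_0\le\delta g/Q$. With this choice, (5) gives the inequalities of Theorem 4.

### 5.2 DQC1

A DQC1 computation applies a circuit $U$ to $m$ qubits, one clean and the rest maximally mixed. With $\Pi_0,\Pi_1$ as in Section 4, its acceptance probability is
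$$2\operatorname{tr}(\Pi_1U\Pi_0U^\dagger)/2^m.$$
This is promised to be at least $a$ or at most $b$, where $a-b$ is inverse polynomial. The gates and the two projections are sparse contractions. Moving the threshold $(a+b)/4$ to zero gives a trace instance with $\eta=(a-b)/8$.

### 5.3 Diffie–Hellman

We may assume that $q$ exceeds a suitable constant. We may also assume that $a,b,c\not\equiv0 \pmod q$, since otherwise the instance is trivial. Write $\mathrm e(\theta)=e^{2\pi\sqrt{-1}\,\theta}$.

Let $\mathbb G$ be the group, and let $U_y$ be the permutation matrix of multiplication by $y$. As in Kitaev's algorithm [K], these matrices have a common orthonormal eigenbasis indexed by $i\in\mathbb Z_q$, in which $U_{h^t}$ has eigenvalue $\mathrm e(ti/q)$.

Take $S=\mathbb G\times\mathbb G$, which we can sample using random powers of $h$. On the eigenvector $(i,j)$, the four commuting matrices
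$$U_h\otimes I,\qquad I\otimes U_{h^c},\qquad U_{h^a}\otimes I,\qquad I\otimes U_{h^b}$$
have eigenvalues $\mathrm e(u_1/q),\dots,\mathrm e(u_4/q)$, where $(u_1,\dots,u_4)\equiv(i,cj,ai,bj)$ and $0\le u_t<q$. For uniform $(i,j)$, each $u_t$ is uniform. Moreover,
$$\mathbb E_{i,j}\Big[\mathrm e\Big(\frac{u_1u_2}q\Big)\,\overline{\mathrm e\Big(\frac{u_3u_4}q\Big)}\Big]=\mathbb E_{i,j}\,\mathrm e\Big(\frac{ij(c-ab)}q\Big)=\begin{cases}1&\text{if }c\equiv ab,\\ 1/q&\text{otherwise.}\end{cases}\tag{6}$$

Let $U,V$ be two of these matrices, with eigenvalues $\mathrm e(u/q)$ and $\mathrm e(v/q)$. It suffices to build a product of sparse contractions, each a Laurent polynomial in $U$ and $V$, whose eigenvalue approximates $\mathrm e(uv/q)$ on average.

Let $\chi$ be the $1$-periodic indicator function of $[1/2,1)$. The $p$-th binary digit of $u/q$ is $b_p(u)=\chi(2^{p-1}u/q)$. Put $P=\lceil2\log_2q\rceil$. Since $uv/q=q\,(u/q)(v/q)$, truncating both binary expansions gives
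$$\mathrm e(uv/q)=\prod_{p,p'=1}^P\Big(1+\big(\mathrm e(q2^{-p-p'})-1\big)\,b_p(u)\,b_{p'}(v)\Big)+O(1/q).\tag{7}$$

Replace $\chi$ by its Fejér mean $\chi_m$, with $m=P^5$. This is a trigonometric polynomial of degree less than $m$, with explicit coefficients and values in $[0,1]$. The Fejér kernel is at most $1/(4m\theta^2)$ for $|\theta|\le1/2$. Hence $|\chi_m-\chi|\le m^{-1/2}$ at all points at distance more than $m^{-1/2}$ from $\frac12\mathbb Z$. Since $q$ is odd, $2^{p-1}u$ is uniform modulo $q$. So the mean error in each digit is $O(m^{-1/2}+1/q)$.

After the replacement, each factor in (7) is a convex combination of $1$ and a complex number of modulus $1$. It therefore has modulus at most $1$, and the errors of the factors add. The mean error of the product is $O(P^2(m^{-1/2}+1/q))=o(1)$.

Finally, $\chi_m(2^{p-1}u/q)$ is the eigenvalue of
$$\sum_{|t|<m}\widehat{\chi_m}(t)\,U^{t2^{p-1}}.$$
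So each factor is the eigenvalue of a linear combination of $O(m^2)$ permutation matrices, whose rows and columns can be computed by repeated squaring. This combination is diagonal in an orthonormal basis, with eigenvalues of modulus at most $1$, so it is a contraction.

Multiply the factors for $(u_1,u_2)$ by the adjoints of the factors for $(u_3,u_4)$. By (6), the normalized trace of the product is $1-o(1)$ if $c\equiv ab$, and $o(1)$ otherwise. Moving the threshold $1/2$ to zero gives a trace instance with $\eta=1/5$. This completes the proof of Theorem 4. ∎

## 6. Clique-dense graphs

A common way to obtain a sampler is to assume that the graph is *clique-dense*, meaning $d_k\ge\rho\binom n{k+1}$ with $\rho\ge1/\mathrm{poly}(n)$. This assumption rules out an exponential advantage for estimating $\nu_k$.

**Proposition 7.** If a clique complex satisfies $d_k\ge\rho\binom n{k+1}$, then $\nu_k$ can be estimated within $\varepsilon$ in deterministic time $n^{O(\log(2/(\rho\varepsilon)))}$. No gap is needed.

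*Proof.* The case $k=0$ is easy, so let $r=k+1\ge2$. Beers and Botnan [BB] show that, among graphs on $n$ vertices, the balanced complete $r$-partite graph maximizes the Betti number $\beta_k$ of the clique complex. If its parts have sizes $n_i$, that Betti number is $\prod_i(n_i-1)$. Hence
$$\beta_k\le\Big(\frac{n-r}r\Big)^r\le\frac{r!}{r^r}\binom nr\le2^{-k}\binom nr .$$
If $2^{-k}\le\rho\varepsilon$, output $0$. Otherwise $k<\log_2(1/(\rho\varepsilon))$, and Gaussian elimination computes $\nu_k$ in time $n^{O(k)}$. ∎

So an exponential advantage for $\nu_k$ must be sought among graphs that are not clique-dense. The sampling model of [AGSS] allows such graphs, and Theorem 1 shows that they are as expressive as arbitrary sparse matrices.
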